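\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{quest*}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\CAT}{\mathrm{CAT}(0)}
\newcommand{\FG}{\mathcal{FG}}
\newcommand{\FQ}{\mathcal{FQ}}
\newcommand{\Hyp}{\mathcal{HYP}}
\newcommand{\Tri}{\mathcal{D}}
\newcommand{\bd}{\partial_{\infty}}

\title[The visual topology on the Morse boundary]{The visual topology on the Morse boundary is not an invariant of CAT(0) groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a group that acts geometrically on a continuum of $\CAT$ spaces whose Morse boundaries, equipped with the visual topology, are pairwise non-homeomorphic. This answers two questions of Cashen in the negative. The same conclusion holds for all sublinearly Morse boundaries. Moreover, no two of these spaces have quasi-isometric curtain models, which answers a question of Petyt, Spriano and Zalloum. The construction realises a logarithmic spiral inside an equivariant quasi-isometry between cocompact $2$-complexes.
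\end{abstract}

\maketitle

\tableofcontents

\section{Introduction} \label{sec:Introduction}

A hyperbolic group determines its boundary at infinity up to homeomorphism, but a $\CAT$ group does not. Croke and Kleiner found a group that acts geometrically on two $\CAT$ spaces with non-homeomorphic visual boundaries (see \cite{CK}), and Wilson showed that their group has uncountably many boundaries (see \cite{Wilson}). One may hope to recover invariance by keeping only the hyperbolic directions. These form the Morse boundary $\partial_M Y \subset \bd Y$ of Charney--Sultan and Cordes (see \cite{CS, Cordes}), and every quasi-isometry induces a bijection of Morse boundaries.

The most immediate topology on the Morse boundary of a $\CAT$ space is the \emph{visual topology}, inherited from $\bd Y$. Cashen and Mackay showed that it agrees with their topology of fellow-travelling geodesics $\FG$. They also defined a finer topology $\FQ$, which is invariant under quasi-isometries (see \cite{CM}). For the visual topology, Cashen showed that invariance fails in general. His spaces are not cocompact, and he ended \cite{Cashen} with two questions. Let $Y \to Y'$ be a quasi-isometry between proper $\CAT$ spaces with cocompact isometry groups.
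\begin{enumerate}
\item[(Q1)] Is the induced map $\partial_M Y \to \partial_M Y'$ a homeomorphism for the visual topologies?
\item[(Q2)] Are $\partial_M Y$ and $\partial_M Y'$ at least homeomorphic?
\end{enumerate}

Incerti-Medici studied this problem for cube complexes in \cite{IM}. He identified $\FG$ with a topology $\Hyp$ defined by hyperplanes and proved that $\FG \neq \FQ$ for the Croke--Kleiner group. He also described the `back-travelling' of geodesics that a counterexample to (Q1) would have to exhibit. The strongest subsequent result that we know of is positive. Abbott and Incerti-Medici proved that if a group acts geometrically on two $\CAT$ cube complexes with factor systems, then the equivariant bijection between their Morse boundaries is a homeomorphism for the visual topologies, and likewise for sublinearly Morse boundaries (see \cite{AIM}).

We show that both questions have a negative answer, even for geometric actions of a single group.

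\begin{thm} \label{thm:A}
There is a finite $3$-dimensional complex with a family of non-positively curved piecewise Euclidean metrics, indexed by $t \in [0,1]$, whose universal coverings $Y_t$ have pairwise non-homeomorphic Morse boundaries in the visual topology.

More generally, if $s \neq t$, then no two subspaces $B_s$, $B_t$ with
\[ \partial_M Y_s \subset B_s \subset \bd Y_s, \qquad \partial_M Y_t \subset B_t \subset \bd Y_t \]
are homeomorphic.
\end{thm}

The underlying phenomenon already occurs in dimension two. This is the lowest possible dimension, since trees are hyperbolic. We write $g^+$ and $g^-$ for the attracting and repelling endpoints of an axis of $g$.

\begin{thm} \label{thm:B}
There is a group acting geometrically on $2$-dimensional piecewise Euclidean $\CAT$ complexes $X'_t$, $t \in [0,1]$, and an element $g$ with a Morse axis in each of them, such that the following holds. Identify the sets $\partial_M X'_t$ by equivariant quasi-isometries. For all $s<t$, some sequence of Morse points converges to $g^+$ in $\bd X'_t$ and to $g^-$ in $\bd X'_s$.

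In particular, the identification is not continuous in either direction.
\end{thm}

The freedom to choose $B_t$ in Theorem \ref{thm:A} has the following consequences.

\begin{cor} \label{cor:C}
The spaces $Y_t$ have the following properties.
\begin{enumerate}
\item The spaces $(\partial_M Y_t, \FG)$ and $(\partial_M Y_t, \FQ)$ are homeomorphic for at most one value of $t$.
\item For every sublinear function $\kappa \geq 1$ as in \cite{QR}, the $\kappa$-Morse boundaries $\partial_\kappa Y_t$ are pairwise non-homeomorphic in the visual topology.
\item No two of the $Y_t$ have quasi-isometric curtain models.
\end{enumerate}
\end{cor}

Part (1) sharpens the conclusion $\FG \neq \FQ$ of \cite[Theorem 1.2]{IM}, at the price of leaving the class of cube complexes. Part (2) shows that the theorem of Abbott and Incerti-Medici does not extend to general $\CAT$ groups. Part (3) answers the question of Petyt, Spriano and Zalloum whether two $\CAT$ spaces with geometric actions of a common group have quasi-isometric curtain models (see \cite[Section 1.5]{PSZ}). Without the group actions, a counterexample was given by Vest in \cite{Vest}. Our spaces are not cube complexes, and we do not decide (Q1) for cocompact cube complexes.

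Our starting point is Cashen's example. He takes the universal covering of the plane minus a disc and applies the logarithmic spiral map to it. We triangulate such a surface in a self-similar way and fold it into a finite complex. The spiral map then arises from a small change in the shapes of finitely many triangles. This change is an instance of the familiar deformation of similarity structures on a torus (cf.\ \cite[Chapter 4]{Thurston}). The finite complex is a variant of the Dicks--Leary presentation complex of a Bestvina--Brady group (see \cite{DL}, and \cite{Crisp} for $2$-dimensional $\CAT$ structures on these groups). To accommodate the growth of the triangles, we let some sides wrap twice around a loop, as in Wise's non-Hopfian group (see \cite{Wise}). Finally, we attach hyperbolic $3$-manifolds so that the $1$-skeleton can be read off from the $2$-spheres in the boundary. Recovering the structure of a space from distinguished subsets of its boundary is also the strategy of \cite{CK}.

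Section \ref{sec:Preliminaries} collects background material. In section \ref{sec:Spiral}, we construct the $2$-complexes and prove Theorem \ref{thm:B}. Section \ref{sec:Spheres} contains the proof of Theorem \ref{thm:A}. In section \ref{sec:Consequences}, we deduce Corollary \ref{cor:C} and return to cube complexes.

\section{Preliminaries} \label{sec:Preliminaries}

\subsection{The Morse boundary}

Let $X$ be a proper $\CAT$ space and let $\overline X = X \cup \bd X$ carry the cone topology; see \cite{BH} for background. A geodesic is \emph{Morse} if every quasi-geodesic with endpoints on it stays within a distance of it that is bounded in terms of the quasi-geodesic constants. The \emph{Morse boundary} $\partial_M X$ is the set of endpoints of Morse rays. Unless stated otherwise, subsets of $\bd X$ carry the subspace topology. No point in the boundary of a flat half-plane is Morse.

A \emph{flat strip} is an isometrically embedded copy of $\R \times [0,w]$ with $w>0$. We will often use that a closed convex set containing $\R \times \{0\}$ meets the strip in $\R \times [0,w']$ for some $0 \leq w' \leq w$.

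The following criterion is a version of the standard fact that rank-one axes are Morse. We include a proof of the form we need.

\begin{lem} \label{lem:Morse}
Let $C \subset X$ be a closed convex subset on which some group of isometries of $X$ acts cocompactly. Suppose there is $W>0$ such that no geodesic line in $C$ bounds a flat strip of width $W$ in $X$. Then $\bd C \subset \partial_M X$.
\end{lem}

\begin{proof}
By cocompactness and Arzel\`a--Ascoli, there is $D>0$ such that no segment of length $D$ in $C$ is a side of a flat $D \times W$ rectangle. We claim that there is $\epsilon>0$ with the following property. If $[p,q] \subset C$ has length $D$ and $x,y$ are at distance $W$ from $[p,q]$, with closest points $p$ and $q$ respectively, then $d(x,y) \geq D+\epsilon$.

Since projection to $[p,q]$ is $1$-Lipschitz, the segments $[p,x]$ and $[q,y]$ are always at distance at least $D$. If the claim fails, compactness yields such a configuration with $d(x,y)=D$. Then both $[p,q]$ and $[x,y]$ realise the distance between the two segments, so all four angles of the quadrilateral are at least $\pi/2$. By \cite[II.2.11]{BH}, it spans a flat rectangle, a contradiction.

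Let $\gamma$ be a ray in $C$, let $\pi_\gamma$ be the projection to it, and let $R>W$. Suppose that $x,y$ are at distance $R$ from $\gamma$ and that $d(\pi_\gamma x, \pi_\gamma y) = D$. Convexity of the metric and the claim give
\[ D + \epsilon \leq \left(1-\tfrac{W}{R}\right) D + \tfrac{W}{R}\, d(x,y), \]
so $d(x,y) \geq \epsilon R/W$. The same bound holds if $x,y$ are at distance at least $R$ from $\gamma$, as we can first project them to the closed $R$-neighbourhood of $\gamma$. Hence a path of length $\lambda$ that stays at distance at least $R$ from $\gamma$ has a projection of diameter at most $D + \lambda DW/(\epsilon R)$.

Consider a quasi-geodesic with endpoints on $\gamma$. By \cite[III.H.1.11]{BH}, we may assume that it is continuous and that a subpath from $x$ to $y$ has length at most $k\,d(x,y)+k$, where $k$ depends only on the quasi-geodesic constants. Choose $R>W$ with $kDW/(\epsilon R) \leq 1/2$. The length $\lambda$ of any excursion outside the $R$-neighbourhood of $\gamma$ satisfies $\lambda \leq k(2R+D) + \lambda/2 + k$. This bounds $\lambda$, so $\gamma$ is Morse.
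\end{proof}

We also need the north-south dynamics of rank-one isometries.

\begin{lem}[Lemma III.3.3 in \cite{Ballmann}] \label{lem:NS}
Let $g$ be an isometry of $X$ with an axis that does not bound a flat half-plane. For all neighbourhoods $U^\pm$ of $g^\pm$ in $\overline X$ and all sufficiently large $k$, we have $g^k(\overline X \setminus U^-) \subset U^+$ and $g^{-k}(\overline X \setminus U^+) \subset U^-$.
\end{lem}

\subsection{Piecewise Euclidean complexes} \label{subsec:PE}

A finite piecewise Euclidean $2$-complex is non-positively curved if and only if every embedded cycle in a vertex link has length at least $2\pi$. A finite complex of Euclidean boxes is non-positively curved if its vertex links are flag (see \cite[Chapter II.5]{BH}). Gluing two compact non-positively curved spaces along isometric, closed, locally convex subspaces produces a non-positively curved space in which both are locally convex (see \cite[Chapter II.11]{BH}). A locally isometric embedding between complete, connected, non-positively curved spaces lifts to an isometric embedding of their universal coverings (see \cite[II.4.14]{BH}).

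\begin{lem} \label{lem:local}
Let $f$ be a map from a flat surface with empty or geodesic boundary to a non-positively curved $2$-complex. Suppose that $f$ maps each cell of some subdivision isometrically into a cell and that the induced map on the link of every point is locally injective. Then $f$ is a locally isometric embedding.
\end{lem}

\begin{proof}
Links in the surface are circles of length $2\pi$ or arcs of length $\pi$. A locally injective path of length at most $\pi$ in a link of the target is a geodesic. Thus $f$ embeds links isometrically, and hence also small cones over them.
\end{proof}

\subsection{Spheres in boundaries}

We use some classical dimension theory, for which we refer to \cite[Chapter 1]{Engelking}. The complement of a compact totally disconnected subset of $S^2$ is connected and dense. We will apply this to closed subsets of boundaries of locally finite trees. The next statement is also well known.

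\begin{lem} \label{lem:dim}
If $X$ is the universal covering of a finite non-positively curved piecewise Euclidean $2$-complex, then $\bd X$ contains no topological $2$-sphere.
\end{lem}

\begin{proof}
A metric sphere in $X$ has empty interior in every $2$-cell, since geodesics towards its centre leave it immediately. It is therefore a finite union of compact sets of dimension at most one. The boundary $\bd X$ is an inverse limit of a sequence of metric spheres, so it has dimension at most one as well.
\end{proof}

\section{An equivariant logarithmic spiral} \label{sec:Spiral}

Let $\Tri$ be the triangulation of $\R^2$ whose triangles are the $\Z^2$-translates of
\[ \{(0,0),(1,0),(0,1)\} \quad \text{and} \quad \{(1,0),(0,1),(1,1)\}. \]
We call $\R \times \{n\}$ the \emph{row} $n$. Put $\omega := e^{-i\pi/3}$. The map $(m,n) \mapsto m+n\omega$ identifies $\Tri$ with the equilateral triangulation of $\CC$.

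For an integer $N>6$ and $t \in [0,1]$, define
\[ a := \frac{2\log 2}{\sqrt 3\, N}, \qquad \theta_t(m,n) := a\left(m + \left(\frac12 + \frac tN\right) n\right), \]
and consider the homomorphism
\[ p_t : \Z^2 \to \CC^*, \qquad p_t(m,n) := 2^{n/N} e^{i\theta_t(m,n)}. \]
Extend $p_t$ affinely over the triangles of $\Tri$. Then $p_t(z+\lambda) = p_t(\lambda)p_t(z)$ for all $z \in \R^2$ and $\lambda \in \Z^2$. As $N \to \infty$, the number $(p_t(m,n)-1)/(ia)$ tends to $m+n\omega$, uniformly in $t$. We can thus fix $N$ so large that, for all $t$,
\begin{itemize}
\item $p_t : \R^2 \to \CC^*$ is a local homeomorphism, and
\item every angle of every image triangle is larger than $2\pi/7$.
\end{itemize}
We equip $\Tri$ with the flat metric pulled back by $p_t$. Translation by $(N,0)$ is an isometry, while translation by $(0,N)$ multiplies lengths by $2$.

Let $L$ be the triangulated torus $\Tri/(N\Z)^2$. The \emph{level} of an edge or triangle of $\Tri$ is $\lfloor n/N \rfloor$, where $n$ is the lowest row that it meets. The lifts of level $0$ of a given simplex of $L$ are congruent, and its lifts of level $k$ are $2^k$ times as large. The sides of a triangle of level $0$ have level $0$, except that a side contained in row $N$ has level $1$. We call such a side \emph{doubled}.

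We now define a complex $K_t$ with one vertex. It has a loop for each edge of $L$, whose length is that of a lift of level $0$. The two orientations of the edge correspond to the two orientations of the loop. Let $H := \R \times [0,\infty) \subset \Tri$. Define $f : H^{(1)} \to K_t^{(1)}$ by letting an oriented edge of level $k$ run $2^k$ times around its loop at unit speed. For each triangle $\sigma$ of $L$, we attach two copies $\sigma^+$ and $\sigma^-$ of a lift of level $0$. The attaching map of $\sigma^+$ is $f$. The attaching map of $\sigma^-$ is $f$ followed by the involution that reverses every loop. Thus the two cells have boundary words
\[ xyz \quad \text{and} \quad x^{-1}y^{-1}z^{-1}, \]
where the letter of a doubled side is replaced by its square. The midpoint of a doubled side counts as a vertex of the cell, with angle $\pi$. If we view $\sigma^-$ as the image of $\sigma^+$ under a point reflection, then parallel sides of the two cells are attached in the same way.

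We extend $f$ to $H$. Subdivide a triangle of level $k$ lying over $\sigma$ into $4^k$ congruent triangles by lines parallel to its sides. Send the small triangles that point in the same direction as the large one to $\sigma^+$, and the others to $\sigma^-$. These maps agree along common sides and extend the map on $H^{(1)}$.

Neither the cell structure of $K_t$ nor the map $f$ depends on $t$, and we identify the $K_t$ by maps that are affine on cells. Let $X_t$ be the universal covering of $K_t$. The identity $X_s \to X_t$ is equivariant and bi-Lipschitz. Fix a lift $F : H \to X_t$ of $f$, the same for all $t$. Since $f$ is invariant under translation by $(N,0)$, there is a deck transformation $g$ such that
\begin{equation} \label{eq:g}
F(z + (N,0)) = gF(z) \quad \text{for all } z \in H.
\end{equation}

\begin{prop} \label{prop:NPC}
The complex $K_t$ is non-positively curved, and the link of its vertex is connected. The map $f$ is a locally isometric embedding on the interior of $H$.
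\end{prop}

\begin{prop} \label{prop:axis}
The isometry $g$ has an axis in $X_t$, and the union of all lines parallel to this axis is a flat strip. In particular, $g^\pm \in \partial_M X_t$.
\end{prop}

\begin{prop} \label{prop:swap}
For all $s<t$, there is a sequence of vertices $x_n$ that converges to $g^+$ in $\overline{X_t}$ and to $g^-$ in $\overline{X_s}$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:NPC}]
The vertices of the link are the oriented edges $uv$ of $L$. Let $\sigma$ be a triangle of $L$ with vertices $u,v,w$. The corner of $\sigma^+$ at $u$ joins $uv$ to $uw$, and the corresponding corner of $\sigma^-$ joins $vu$ to $wu$. The length of both edges is the angle of $\sigma$ at $u$. We call such edges \emph{short}. Traversing a short edge \emph{swings} an oriented edge of $L$ through a corner of a triangle, either about its tail or about its head. The remaining edges of the link come from midpoints of doubled sides. They have length $\pi$, each joins some $uv$ to $vu$, and we call them \emph{long}. The six oriented sides of any triangle lie on a cycle of short edges, so the link is connected.

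A path of short edges lifts to a sequence of swings in $\Tri$, and each swing moves the tail by at most one edge. Since $N>6$, a closed path of at most six short edges lifts to a closed sequence. Likewise, a path of at most three short edges from $uv$ to $vu$ lifts to a sequence that reverses an oriented edge of $\Tri$. In each swing, the vector $p_t(\text{head}) - p_t(\text{tail})$ turns through an angle equal to the length of the short edge.

It follows that every path of short edges from $uv$ to $vu$ has length at least $\pi$. Indeed, either it has at least four edges, each longer than $2\pi/7$, or it reverses this vector. Thus every embedded cycle containing a long edge has length at least $2\pi$. The same is true for cycles with at least seven edges.

We are left with an embedded cycle of at most six short edges. Lift it to $\Tri$. In the equilateral picture, write the successive vectors from tail to head as $\omega^{k_0}, \omega^{k_1}, \dots$, where $k_{j+1} = k_j \pm 1$. The last exponent differs from the first by $0$ or $\pm 6$. If it differs by $\pm 6$, all swings have the same sense. The length of the cycle is then a positive multiple of $2\pi$.

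Otherwise, $(k_j)$ is a closed walk in $\Z$. After rotating the picture, we may assume that its range is $\{0, \dots, d\}$ with $1 \leq d \leq 3$. Let $n_k$ be the number of swings about the head from exponent $k$ to $k+1$, minus the number of swings about the head from $k+1$ to $k$. Such swings move the tail by $(1-\omega)\omega^k$ and $-(1-\omega)\omega^k$ respectively. Since the sequence is closed,
\begin{equation} \label{eq:closed}
\sum_{k=0}^{d-1} n_k \omega^k = 0.
\end{equation}
The cycle does not backtrack. So whenever two cyclically consecutive swings have opposite senses, one is about the head and the other is about the tail. There are three cases.

\smallskip
Case 1: $d=1$. Both the senses and the pivots alternate. Hence $n_0 \neq 0$, contradicting \eqref{eq:closed}.

\smallskip
Case 2: $d=2$. The walk crosses one of the intervals $[0,1]$, $[1,2]$ exactly twice, and these two crossings are cyclically consecutive. The corresponding $n_k$ is $\pm 1$. This contradicts \eqref{eq:closed}, since $1$ and $\omega$ are linearly independent over $\R$.

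\smallskip
Case 3: $d=3$. Up to a cyclic shift, the walk is $0,1,2,3,2,1,0$, and $n_0 = \pm 1$. As $1-\omega+\omega^2=0$, equation \eqref{eq:closed} forces $(n_0,n_1,n_2) = \pm(1,-1,1)$. Each half of the cycle therefore consists of three swings of the same sense with alternating pivots. Three such swings pass through the three corners of a single triangle, as in $uv, uw, vw, vu$. Each half thus has length $\pi$, and the cycle has length $2\pi$.

\smallskip
We conclude that $K_t$ is non-positively curved. For the last statement, note that two adjacent small triangles of $H$ are sent to different cells. These are $\sigma^+$ and $\sigma^-$ if the small triangles lie in the same triangle of $\Tri$, and cells belonging to different triangles of $L$ otherwise. Hence $f$ is locally injective on links, and Lemma \ref{lem:local} applies to the interior of $H$.
\end{proof}

The image of row $0$ is invariant under $g$, but it is not a geodesic. We find an axis by cutting its corners.

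\begin{proof}[Proof of Proposition \ref{prop:axis}]
Put $v_m := F(m,0)$. The three triangles of $\Tri$ that contain $(m,N)$ and lie below row $N$ form a convex polygon in the interior of $H$. Its angle at $(m,N)$ is $\pi - a$, because $p_t$ places the vertices of row $N$ on a circle at angular intervals $a$. Restrict $f$ to this polygon and take the lift that sends $(m,N)$ to $v_m$. This lift is an isometric embedding, and it sends the midpoints of the two doubled sides to $v_{m-1}$ and $v_{m+1}$. Hence $v_{m-1}, v_m, v_{m+1}$ span a flat isosceles triangle $\Delta_m \subset X_t$, with angles $a/2$, $\pi-a$, $a/2$.

Glue abstract copies of $\Delta_m$ and $\Delta_{m+1}$ along $[v_m, v_{m+1}]$ for all $m \in \Z$. The result is a Euclidean strip $S$, with the even vertices on one boundary line and the odd vertices on the other. We check that the natural map $S \to X_t$ satisfies the hypothesis of Lemma \ref{lem:local}. Along $[v_m,v_{m+1}]$, the triangles $\Delta_m$ and $\Delta_{m+1}$ enter different $2$-cells, because $v_m$ is an endpoint of the doubled side of the first cell and the midpoint of the doubled side of the second. At $v_m$, the link of $S$ maps to a path $\alpha$ consisting of
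\begin{itemize}
\item a terminal segment of length $a/2$ of a long edge,
\item the three short edges given by the polygon, of total length $\pi-a$, and
\item an initial segment of length $a/2$ of a second long edge, disjoint from the first.
\end{itemize}
This path is locally injective. Thus $S$ embeds isometrically in $X_t$. Since $g\Delta_m = \Delta_{m+N}$, the central line of $S$ is an axis of $g$.

The path $\alpha$ is the only path of length $\pi$ between its endpoints. Indeed, a path that uses the other end of one of the two long edges has length greater than $(\pi-a/2)+a/2$. The middle part of $\alpha$ has length less than $\pi$, so it is the unique geodesic between its endpoints.

Suppose that some line parallel to the axis does not lie in $S$. Intersecting $S$ with the strip between this line and the axis, we find a line $\ell \subset S$ that bounds a flat strip $S'$ with $S' \cap S = \ell$. If $\ell$ is in the interior of $S$, it passes through an open $2$-cell. There $S$ is a neighbourhood of a point of $\ell$ in $X_t$, which is a contradiction. If $\ell$ is a boundary line of $S$, it contains some $v_m$. The directions of $S'$ at $v_m$ form a path of length $\pi$ between the endpoints of $\alpha$, which must be $\alpha$. Then $S$ and $S'$ agree near $v_m$, again a contradiction. The last statement follows from Lemma \ref{lem:Morse}.
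\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:swap}]
The branch of $\log p_t : \R^2 \to \CC$ that vanishes at the origin is a local homeomorphism at bounded distance from an invertible real-linear map. It is therefore proper, and hence a homeomorphism. On $\Z^2$, its imaginary part is $\theta_t$. Consequently,
\[ Q_t := \{ z \in \R^2 \mid \operatorname{Re} p_t(z) \geq 2, \ |\operatorname{Im} \log p_t(z)| < \pi/2 \} \]
is a Euclidean half-plane. It lies in the interior of $H$, since $|p_t| \leq 1$ on and below row $0$. By Proposition \ref{prop:NPC}, $F(Q_t)$ is a flat half-plane in $X_t$. Its closure in $\overline{X_t}$ contains neither of the Morse points $g^\pm$. Since $Na < \pi/3$, the set $Q_t$ contains every vertex $(m,n)$ with $n \geq 2N$ and $0 \leq \theta_t(m,n) \leq Na$.

Together with \eqref{eq:g}, this shows that every vertex $(m,n)$ with $n \geq 2N$ satisfies
\[ F(m,n) \in g^k F(Q_t), \qquad \text{where } k = \left\lfloor \frac{\theta_t(m,n)}{Na} \right\rfloor. \]
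By Lemma \ref{lem:NS}, the images of a sequence of such vertices converge in $\overline{X_t}$ to $g^+$ if $\theta_t \to +\infty$, and to $g^-$ if $\theta_t \to -\infty$. The same holds with $s$ in place of $t$. Now put
\[ m_n := -\left\lfloor \left( \frac12 + \frac{s+t}{2N} \right) n \right\rfloor, \qquad x_n := F(m_n, n). \]
Up to errors of at most $a$, we have
\[ \theta_t(m_n,n) = \frac{a(t-s)}{2N}\, n \qquad \text{and} \qquad \theta_s(m_n,n) = -\frac{a(t-s)}{2N}\, n. \]
The proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $X'_t$ be the universal covering of $K_t \vee S^1$, where the circle is attached at the vertex. Regard $X_t$ as a convex subspace of $X'_t$ and fix $o \in X_t$. A flat strip has no cut point, so every flat strip in $X'_t$ lies in a translate of $X_t$. By Lemma \ref{lem:Morse}, the points $g^\pm$ and the endpoints of all lines covering the circle are Morse in $X'_t$.

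Orient the circle, take $x_n$ from Proposition \ref{prop:swap}, and let $\xi_n$ be the positive endpoint of the line through $x_n$ that covers the circle. In every one of the metrics, the ray from $o$ to $\xi_n$ passes through $x_n$. Hence $\xi_n \to g^+$ in $\bd X'_t$ and $\xi_n \to g^-$ in $\bd X'_s$.
\end{proof}

\section{Marking the boundary with spheres} \label{sec:Spheres}

Theorem \ref{thm:B} rules out one particular bijection. To rule out all homeomorphisms, we enlarge $K_t$ so that the boundary remembers the vertices of $X_t$.

Let $I$ be the boundary complex of the icosahedron. Choose a vertex $r_1$. In the pentagon of neighbours of its antipode, choose a vertex $r_3$, and let $r_0$, $r_2$ be the two vertices of the pentagon that are distinct from and not adjacent to $r_3$. Each of the sets $\{r_1,r_2,r_3\}$ and $\{r_0,r_1,r_3\}$ consists of pairwise non-adjacent vertices. Vertex links in $I$ are pentagons, which do not contain three pairwise non-adjacent vertices. Hence
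\begin{equation} \label{eq:links}
\lk(r_1) \cap \lk(r_2) \cap \lk(r_3) = \emptyset.
\end{equation}

For $b>0$, index the coordinates of the box $[0,b] \times [0,1]^{11}$ by the vertices of $I$, with $r_0$ first. Let $Z(b)$ be the union of the faces whose coordinate directions span a simplex of $I$. Its edges are labelled by vertices of $I$, and the labels identify each vertex link with $I$. Thus $Z(b)$ is non-positively curved. Up to rescaling edges, its universal covering is the Davis complex of the reflection group of the right-angled dodecahedron in $\mathbb{H}^3$ (see \cite[Section 1.2]{Davis}). In particular, it is hyperbolic and its boundary is $S^2$.

The edge path from the origin with labels $r_1,r_2,r_3,r_1,r_2,r_3$ is an embedded cycle, which we call the \emph{hexagon}. The \emph{barbell} is the union of the hexagon, the edge labelled $r_0$ at the origin, and the translate of the hexagon to the other end of this edge. Both graphs are locally convex in $Z(b)$, because the labels of any two of their edges at a common vertex are non-adjacent.

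Pass to the second barycentric subdivision of $K_t$, which is a simplicial complex. From now on, vertices and edges of $K_t$ and $X_t$ refer to this subdivision. Choose integers $\mu(v) \geq 0$ such that the numbers $\deg(v)+\mu(v)$ are distinct for distinct vertices $v$ of $K_t$. We build a complex $M_t$ in three steps.
\begin{enumerate}
\item Attach a circle $c_v$, made of six unit edges, at each vertex $v$. Call the result $K_t^+$.
\item For each edge $e$ of $K_t$, with endpoints $u,v$ and length $b$, attach a copy $Z_e$ of $Z(b)$ by identifying its barbell with $c_u \cup e \cup c_v$.
\item For each vertex $v$ of $K_t$, attach $\mu(v)$ copies of $Z(1)$ by identifying their hexagons with $c_v$.
\end{enumerate}
All gluings are along locally convex subspaces, so $M_t$ is non-positively curved. We make the same choices for all $t$, so that the $M_t$ are metrics on one finite complex. Let $Y_t$ be the universal covering of $M_t$. Until the proof of Theorem \ref{thm:A}, we fix $t$ and write $Y = Y_t$.

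The components of the preimages of $K_t^+$, of $K_t$, of the circles $c_v$, and of the individual copies of $Z(b)$ are called \emph{bases}, \emph{sheets}, \emph{strands} and \emph{pieces} respectively. All of them are convex. Sheets are copies of $X_t$, and strands are pairwise disjoint geodesic lines. The \emph{type} of a strand covering $c_v$ is $v$. Such a strand lies in exactly $\deg(v)+\mu(v) \geq 2$ pieces. Two distinct copies of $Z(b)$ in $M_t$ are disjoint or meet in one circle $c_v$. By convexity, two distinct pieces are therefore disjoint or meet in one strand.

The construction gives two tree structures. Inside a base, sheets and strands meet in single vertices, and their incidence graph is a tree. The incidence graph of bases and pieces is the Bass--Serre tree $\mathcal T$ of the gluings (2) and (3). We call bases and pieces \emph{vertex spaces}. The \emph{edge space} of an edge of $\mathcal T$ is the intersection of its base and its piece. It is a convex tree that covers a barbell or a hexagon, and its stabiliser acts cocompactly on it. An edge of $\mathcal T$ with edge space $T$ divides $Y$ into two closed convex \emph{sides} that intersect in $T$. Their boundaries cover $\bd Y$ and intersect in $\bd T$.

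\begin{prop} \label{prop:spheres}
The following statements hold.
\begin{enumerate}
\item The boundary of every piece lies in $\partial_M Y$, and so do the points $g^\pm$ in the boundary of a sheet.
\item Distinct strands have no common endpoint. Distinct pieces $P$, $P'$ satisfy $\bd P \cap \bd P' = \bd(P \cap P')$.
\item Every topological $2$-sphere in $\bd Y$ is the boundary of a piece.
\end{enumerate}
\end{prop}

\begin{prop} \label{prop:triangles}
Let $A_1,A_2,A_3$ be strands of pairwise distinct types, any two of which lie in a common piece. Then some sheet meets them in three pairwise adjacent vertices.
\end{prop}

We first locate the flat strips in $Y$.

\begin{lem} \label{lem:strips}
No geodesic line in an edge space bounds a flat strip in $Y$. A flat strip with a boundary line in a vertex space is contained in that vertex space.
\end{lem}

\begin{proof}
Let $\ell$ be a line in an edge space. Its projection runs around a full hexagon, so $\ell$ contains three consecutive edges of a strand. A base is locally an interval along the interior of such an edge. Thus $\ell$ bounds no flat strip in a base.

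Suppose that $\ell$ lies in an edge space of a piece $P$ and bounds a flat strip in $P$. At each vertex of $\ell$, the direction of the strip perpendicular to $\ell$ is a point of $I$. Let $e$ be an edge of $\ell$ with label $r$. The union of the cells of $P$ containing $e$ is a metric product with factor $e$, and it contains a thin rectangle of the strip along $e$. Hence the perpendicular directions at the two ends of $e$ are the same point of $I$, and this point lies in $\lk(r)$. Three consecutive edges of a hexagon carry the labels $r_1,r_2,r_3$, so we obtain a contradiction to \eqref{eq:links}.

Now suppose that $\ell$ bounds a flat strip $S$ in $Y$, and let $V$ be the base containing $\ell$. Then $S \cap V = \ell$. The connected set $S \setminus \ell$ lies beyond a single edge of $\mathcal T$ at $V$, which leads to a piece $P$. So $\ell \subset V \cap P$. As distinct bases are uniformly separated, a thin substrip of $S$ along $\ell$ lies in $P$. We have just excluded this, and the first statement follows.

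Finally, suppose that a flat strip has a boundary line in a vertex space $U$ but is not contained in $U$. The last of its lines that lies in $U$ is contained in an edge space and bounds a flat strip. This contradicts the first statement.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:spheres}]
(1) Pieces are hyperbolic, so their flat strips have bounded width. The claim follows from Lemma \ref{lem:strips}, Lemma \ref{lem:Morse} and Proposition \ref{prop:axis}.

(2) We first show that
\begin{equation} \label{eq:rays}
\text{asymptotic rays contained in edge spaces share a subray.}
\end{equation}
Let $\rho \subset T$ and $\rho' \subset T'$ be such rays. The function $u \mapsto d(\rho(u),\rho')$ is convex and bounded, so it has a limit $c$. If $c>0$, we translate by the stabiliser of $T$ and pass to a limit. This yields a line in $T$ with a parallel line at distance $c$, contradicting Lemma \ref{lem:strips} by the Flat Strip Theorem \cite[II.2.13]{BH}. So $c=0$. Both rays lie in the $1$-skeleton, and the midpoint of an edge is uniformly far from all other edges. This proves \eqref{eq:rays}.

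The statement about strands follows at once. Let $\xi \in \bd P \cap \bd P'$, and let $T \subset P$ and $T' \subset P'$ belong to the first and last edge of the path from $P$ to $P'$ in $\mathcal T$. Then $\xi \in \bd T \cap \bd T'$. By \eqref{eq:rays}, the set $T \cap T' \subset P \cap P'$ contains a ray to $\xi$.

(3) We claim that there is a constant $R$ with the following property: if $T,T'$ are distinct edge spaces of a piece, then any two geodesics from $T$ to $T'$ come within distance $R$ of each other.

Choose $\delta$ such that triangles in all pieces are $\delta$-slim. The spaces $T,T'$ are disjoint. By \eqref{eq:rays}, the closed convex set of points of $T$ within distance $2\delta$ of $T'$ contains no ray, so it is bounded. Up to deck transformations, it is non-empty for only finitely many pairs $T,T'$. Its diameter therefore has a uniform bound $D$. Let $x,y \in T$ and $x',y' \in T'$. Every point of $[x,y]$ lies within $2\delta$ of $[x,x']$, $[y,y']$ or $[x',y']$, and the points of the last kind form a set of diameter at most $D$. So $[x,x']$ and $[y,y']$ come within $R := D+4\delta$ of each other. This proves the claim.

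Let $\Sigma \subset \bd Y$ be a $2$-sphere. For every edge of $\mathcal T$, with edge space $T$, the set $\Sigma \setminus \bd T$ is connected and dense in $\Sigma$. Thus $\Sigma$ lies in the boundary of exactly one of the two sides. Orient the edge towards that side.

Suppose that every vertex of $\mathcal T$ has an outgoing edge. Then there is an oriented ray in $\mathcal T$, with edge spaces $T_1,T_2,\dots$. By Baire's theorem, there are distinct points $\xi,\eta \in \Sigma$ outside $\bigcup_j \bd T_j$. The rays from a point of $T_1$ to $\xi$ and $\eta$ meet every $T_j$. By the claim, they come within $R$ of each other in infinitely many distinct pieces. The family of pieces is locally finite, so this happens arbitrarily far from their starting point. Convexity of the metric gives $\xi=\eta$, a contradiction.

Hence all edges at some vertex of $\mathcal T$ point towards it. The corresponding vertex space $U$ is the intersection of the sides to which these edges point. Considering rays from a point of $U$, we see that $\Sigma \subset \bd U$. By Lemma \ref{lem:dim}, $U$ is a piece. Every embedding $S^2 \to S^2$ is surjective, so $\Sigma = \bd U$.
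\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:triangles}]
Let $P_{ij}$ be a piece containing $A_i$ and $A_j$. It covers $Z_{e_{ij}}$, where $e_{ij}$ is the edge of $K_t$ joining the types of $A_i$ and $A_j$. The three pieces are thus distinct, and $P_{ij} \cap P_{ik} = A_i$ for $\{i,j,k\} = \{1,2,3\}$. Let $V_i$ be the base containing $A_i$. The closed path
\[ V_1, P_{12}, V_2, P_{23}, V_3, P_{13}, V_1 \]
in the tree $\mathcal T$ visits each of the pieces once, so it backtracks at each of them. Hence $V_1=V_2=V_3$.

Consider the tree of sheets and strands of this base. The intersection of $P_{ij}$ with the base is connected and contains every strand that it meets. So it contains every strand on the path from $A_i$ to $A_j$ in this tree. It follows that the paths from $A_i$ to $A_j$ and from $A_i$ to $A_k$ have no strand in common other than $A_i$. The median of $A_1,A_2,A_3$ is therefore a sheet $X$ that meets all three strands. The set $P_{ij} \cap X$ is connected and lies over $e_{ij}$. It is thus a single edge, which joins $A_i \cap X$ to $A_j \cap X$.
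\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $s<t$ and suppose that $h : B_s \to B_t$ is a homeomorphism. Recall that $Y_s$ and $Y_t$ have the same underlying complex. By Proposition \ref{prop:spheres}, the $2$-spheres in $B_s$ and $B_t$ are exactly the boundaries of pieces. The non-empty intersections of two distinct spheres are exactly the pairs of endpoints of strands, and a strand lies in a piece if and only if its endpoints lie in the corresponding sphere. Hence $h$ induces permutations $h_*$ of the pieces and of the strands that preserve containment. The number of pieces containing a strand determines its type, so $h_*$ preserves types.

Fix a sheet $X$, and denote the strand through a vertex $x \in X$ by $A_x$. By Proposition \ref{prop:triangles}, $h_*$ sends the three strands through the vertices of a $2$-simplex of $X$ to strands through three pairwise adjacent vertices of some sheet. Two distinct strands meet at most one common sheet, so $2$-simplices with a common edge give the same sheet. The link in Proposition \ref{prop:NPC} is connected, so any two $2$-simplices of $X$ are joined by a chain in which consecutive simplices share an edge. We obtain a single sheet $X^*$ and a map $\phi : X^{(0)} \to (X^*)^{(0)}$ with $h_*(A_x) = A_{\phi(x)}$.

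The map $\phi$ preserves adjacency and commutes with the projection to $K_t^{(0)}$. Since $K_t$ is simplicial, uniqueness of path lifting shows that $\phi$ is the restriction of a deck transformation of $Y_t$. Compose $h$ with the inverse of this transformation, replacing $B_t$ by its translate. We then have
\[ h(\bd A_x) = \bd A_x \quad \text{for all vertices } x \in X. \]

Fix a vertex $o \in X$. In both metrics, the rays from $o$ to the two endpoints of $A_x$ pass through $x$. So if a sequence of vertices of $X$ converges to a boundary point, the endpoints of their strands converge to the same point. Recall that $g^\pm \in B_s$. Applying this observation to the vertices $g^n o$ gives $h(g^+) = g^+$. Applying it to the vertices $x_n$ of Proposition \ref{prop:swap} gives $h(g^-) = g^+$. This contradicts the injectivity of $h$.
\end{proof}

\section{Other boundaries and cube complexes} \label{sec:Consequences}

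We recall two results from the literature.

\begin{thm}[\cite{CM}] \label{thm:CM}
Quasi-isometries between proper geodesic spaces induce homeomorphisms of their Morse boundaries with respect to $\FQ$. For a proper $\CAT$ space, $\FG$ is the visual topology.
\end{thm}

\begin{thm}[\cite{PSZ}, see Sections 1.3 and 1.4] \label{thm:PSZ}
The curtain model of a proper $\CAT$ space $Y$ is roughly isometric to a geodesic hyperbolic space. Its Gromov boundary is homeomorphic to a subspace of $\bd Y$ that contains $\partial_M Y$.
\end{thm}

\begin{proof}[Proof of Corollary \ref{cor:C}]
The $Y_t$ are all quasi-isometric. By Theorem \ref{thm:CM}, the spaces $(\partial_M Y_t, \FQ)$ are all homeomorphic, while by Theorem \ref{thm:A}, no two of the spaces $(\partial_M Y_t,\FG)$ are. This gives (1). For (2), apply Theorem \ref{thm:A} to $B_t = \partial_\kappa Y_t$, which contains $\partial_M Y_t$. For (3), a quasi-isometry between two curtain models would induce a homeomorphism of their Gromov boundaries. Theorems \ref{thm:PSZ} and \ref{thm:A} exclude this.
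\end{proof}

Theorem \ref{thm:B} realises, in a cocompact setting, the back-travelling described in \cite[Section 5]{IM}. In $X'_t$, the rays from $o$ to $\xi_n$ follow the axis of $g$ towards $g^+$ for longer and longer times. In $X'_s$, the same paths are uniform quasi-geodesics that still set out towards $g^+$, but their endpoints converge to $g^-$.

Our construction has no immediate cubical analogue. It relies on tiles that grow from one row to the next and whose angles can be varied, and an edge-to-edge tiling by rectangles does not allow the same construction. By \cite{AIM}, an equivariant cubical example would have to involve a complex without a factor system. The following case of Cashen's problem, raised in \cite{IM}, is not settled here.

\begin{quest*}
Does every quasi-isometry between locally finite, cocompact $\CAT$ cube complexes induce a homeomorphism of their Morse boundaries with respect to $\Hyp$?
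\end{quest*}

\end{document}
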